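\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathbbol}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmps}[thm]{Examples}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\WW}{\mathbb W}
\newcommand{\Pris}{{\mathbb\Delta}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}

\title{Absolute calculus and prismatic crystals\\ on the integers of an arbitrary $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
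Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. We construct a twisted derivation of $W(k)[[u]]$ such that prismatic vector bundles on $\OO_K$ are the same as finite free modules with a weakly nilpotent twisted connection, and such that prismatic cohomology is computed by the two-term de Rham complex. There is no condition on $p$ or on the ramification of $K$. This extends to all $K$ the theorem proved for cyclotomic rings by Gros, Le Stum and Quir\'os and by Liu. The twist lifts the Galois action on the field of norms of a suitable $\mathbb Z_p$-extension. We also show that in general it cannot commute with a frobenius.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p>0$ and absolute ramification index $e$, and let $W=W(k)$. According to Bhatt and Scholze \cite{BS23}, a lattice in a crystalline representation of $G_K$ is a vector bundle with frobenius on the absolute prismatic site of $\OO_K$. One would therefore like to describe the category $\mathrm{Vect}(\OO_K,\OO_\Pris)$ of prismatic vector bundles by linear algebra.

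Gros, Le Stum and Quir\'os did this for $\OO_K=W[\zeta_p]$ in \cite{GLQ23}. Their answer is a finite free $W[[q-1]]$-module with one operator, which obeys a Leibniz rule twisted by $q\mapsto q^{p+1}$. We show that an answer of exactly this shape exists for every $K$.

\medskip
\noindent\textbf{Theorem} (see theorems \ref{exist} and \ref{main}).
\textit{For every $p$ and every $K$, there exist a uniformizer of $K$, with minimal polynomial $E\in W[u]$, and a nonzero series $c$ in the maximal ideal of $R:=W[[u]]$ with the following property. There is an equivalence $\mathcal E\leftrightarrow(M,\partial_M)$ between $\mathrm{Vect}(\OO_K,\OO_\Pris)$ and the category of finite free $R$-modules $M$ with a $W$-linear map $\partial_M:M\to M$ such that
\[
\forall z\in M,\quad \partial_M(uz)=Ez+(u+cE)\,\partial_M(z),
\]
and such that $\partial_M$ (if $e>1$), or $\partial_M^p-\partial_M$ (if $e=1$), is nilpotent modulo $(p,u)$. It is compatible with tensor products, and
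\[
\mathrm R\Gamma(\OO_{K\Pris},\mathcal E)\simeq[M\xrightarrow{\partial_M}M].
\]}

The same holds for crystals of complete modules, and there is a version for complexes (corollary \ref{derived}). For odd $p$, the theorem of \cite{GLQ23} is the case $u=q-1$, $E=1+q+\dots+q^{p-1}$, $c=q^2-q$.

The closest earlier result is due to Liu \cite{Liu25}. He proves the theorem, for complexes, when $\OO_K=W[\zeta_{p^n}]$ with $p^n>2$, and he points out that the cyclotomic operator gives the wrong cohomology when $p^n=2$. For other fields he uses several operators over a prismatic envelope, together with Galois descent. For general $K$, one operator was known to suffice for Hodge--Tate crystals \cite{BL22b,AHLB22,GMW23}, for de Rham crystals \cite{GMW22}, and after adjoining $\mathcal I_\Pris/p$ \cite{Liu24}. In the presence of a frobenius, Abhinandan \cite{Abh24} treats unramified $K$. Du and Zhao \cite{DZ26} give a two-term complex for $F$-crystals when $p$ is odd and $K$ is arbitrary; its second term is a group of \v Cech cocycles over the self-product of the Breuil--Kisin prism.

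What makes the general case possible is that we do not ask $R$ to be a prism. Lifts of a field of norms to $W[[u]]$ that commute with a frobenius are rare \cite{Ber14,CD15}, and proposition \ref{nofrob} shows that such a frobenius cannot exist in general in our setting. We only ask $\mathrm{Spf}(R)$ to be a flat cover of the prismatization of Drinfeld \cite{Dri20} and Bhatt--Lurie \cite{BL22a,BL22b}. This amounts to a single equation in the Witt vectors of $R$, and most of the article is spent solving it. The series $c$ is obtained by successive approximation, and we give no formula for the frobenius pullback of a connection.

Section \ref{calc} defines twisted charts and connections, and settles the existence of a chart when $e=1$.

Section \ref{towers} produces a $\mathbb Z_p$-extension of $K$ whose first ramification break is nearly maximal.

Section \ref{annulus} lifts its field of norms, together with a frobenius, to an explicit annulus. The tools are those of Tate \cite{Tat67} and Sen \cite{Sen69}. Overconvergent lifts are studied in \cite{Poy24}, and one is constructed for the anticyclotomic extension in \cite{BC26}. We need precise bounds and use neither paper.

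Section \ref{poles} is the heart of the proof. The lifted Galois action has poles inside the annulus. We locate them by means of the invariant differential form, and show that a change of variable makes them smaller than $p$ times the different of $K$. This estimate is what allows arbitrary wild ramification.

Section \ref{charts} shows that an error of this size can be absorbed in the higher Witt components.

Section \ref{hyper} compares connections and hyperstratifications, following the plan of \cite{GLQ23}. The idea of extracting the operator from one automorphism of a cover of the prismatization comes from \cite{BL22a} and \cite{Liu25}.

Section \ref{appl} contains the applications to prismatic crystals.

\subsection*{Notations}

We write $\mm=(p,u)\subset R$, $\sigma$ for the frobenius of $W$, and $\WW$ for the Witt vector functor. A \emph{frobenius lift} is a $\sigma$-linear endomorphism $\phi$ with $\phi(u)\equiv u^p \bmod p$. The valuation $v$ is normalized by $v(p)=1$. We denote by $h^{[j]}$ the $j$th derivative of $h$ divided by $j!$.

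For a Laurent series $h=\sum h_ju^j$ over $W[1/p]$, we set $v_t(h)=\inf_j(v(h_j)+jt)$. We denote by $\RR_t$ (resp.\ $\RR_{[t',t]}$) the ring of series converging on the circle $v(u)=t$ (resp.\ the annulus $t'\le v(u)\le t$). A term is \emph{dominant at $t$} if it is the only one at which $v_t$ is attained. The \emph{holomorphic} and \emph{polar} parts of $h$ are the sums over $j\ge0$ and $j<0$.

\section{Absolute calculus}\label{calc}

We first isolate the property of the cyclotomic situation that we want to generalize.

\begin{dfn}\label{chart}
Let $E$ be the minimal polynomial of a uniformizer $\pi$ of $K$, let $0\ne c\in\mm$, and let $\gamma$ be the $W$-automorphism of $R$ with $\gamma(u)=u+cE$. The pair $(E,c)$ is a \emph{twisted chart} if there exist $w\in\WW(R)$ and $\mathbf x\in\WW(cR)$ such that
\begin{equation}\label{witt}
w_0=u,\qquad E(w)_1\in R^\times,\qquad \gamma(w)=w+E(w)\mathbf x.
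\end{equation}
When $e=1$, we also require $1/(p-1)<v(c(\pi))<\infty$.
\end{dfn}

Necessarily $\mathbf x_0=c$. The condition on the Witt component $E(w)_1$ is automatic if $e\ge2$, because $w$ maps into $p\WW(k)$.

Given a twisted chart, we set $\partial=(\gamma-1)/c$, so that $\partial(u)=E$ and $\partial(R)\subset ER$. Let $\cD$ be the ring of polynomials in $\partial$ over $R$, with the rule $\partial\cdot h=\gamma(h)\cdot\partial+\partial(h)$. We put
\[
\Psi=\partial^p-E'(0)\partial,\qquad \partial^{\langle n\rangle}=\prod_{j=0}^{n-1}(\partial-jE'(0)).
\]
The $\partial^{\langle n\rangle}$ form a basis of the left $R$-module $\cD$. Note that $E'(0)=1$ if $e=1$, and $E'(0)\in pW$ otherwise.

\begin{dfn}
A \emph{connection} on an $R$-module $M$ is a $W$-linear map $\partial_M:M\to M$ with $\partial_M(hz)=\partial(h)z+\gamma(h)\partial_M(z)$, that is, a $\cD$-module structure. It is \emph{weakly quasi-nilpotent} if $\Psi$ is locally nilpotent on $M/\mm M$. The \emph{tensor product} of two connections is $\partial\otimes1+1\otimes\partial+c\,\partial\otimes\partial$.
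\end{dfn}

A connection preserves the $\mm$-adic filtration. On a complete module, it is therefore enough to check the Leibniz rule for $h=u$.

\begin{lem}\label{nil}
If $M$ is weakly quasi-nilpotent, then $\partial^{\langle n\rangle}z\to0$ in the $\mm$-adic topology for all $z\in M$.
\end{lem}

\begin{proof}
Since $c\in\mm$, the operators induced by $\partial$ on $\mathrm{gr}\,R=k[\bar p,\bar u]$ and $\mathrm{gr}\,M$ satisfy the ordinary Leibniz rule. So does $\Psi$. It kills $\bar p$ and $\bar u$, and is therefore $\mathrm{gr}\,R$-linear on $\mathrm{gr}\,M$. Hence it is locally nilpotent on every $M/\mm^jM$. Finally, $\partial^{\langle n\rangle}\in(p,\Psi)^{\lfloor n/p\rfloor}$ in $W[\partial]$.
\end{proof}

\begin{xmps}\label{examples}
Suppose that $(R,E)$ is a prism, that $\gamma$ commutes with its frobenius $\phi$, and that $cR$ is a $\delta$-ideal. Then the images of $u$ and $c$ under the canonical map $R\to\WW(R)$ satisfy \eqref{witt}. This applies to the following classical rings, on which $\phi(q)=q^p$.
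\begin{enumerate}
\item For $\OO_K=W[\zeta_p]$ and $p$ odd, take $u=q-1$ and $\gamma(q)=q^{p+1}$, as in \cite{GLQ23}.
\item For $e=1$ and $p$ odd, take $u=\prod_{\zeta\in\mu_{p-1}(\mathbb Z_p)}(q^\zeta-1)$, $E=u-p$ and $\gamma(q)=q^{p+1}$ (compare \cite[\S3.8]{BL22a} and \cite{Abh24}). The series $\gamma(u)-u$ vanishes at $0$ and at $p$, and its derivative at $0$ is $(1+p)^{p-1}-1$. Hence $c\in uR^\times$.
\item For $e=1$ and $p=2$, take $u=2-q-q^{-1}$, $E=u-2$ and $\gamma(q)=q^3$. Then $\gamma(u)=u(3-u)^2$ and $c=u(u-4)=-\phi(u)$.
\end{enumerate}
\end{xmps}

\section{Admissible towers}\label{towers}

We choose here the extension that replaces the cyclotomic tower. Until the end of section \ref{charts}, we assume $e\ge2$.

Let $\delta$ be the valuation of the different of $\OO_K/W$. We define integers $s\ge0$ and $1\le m\le e$ by $\delta+1/e=s+m/e$. If $E=\sum d_lu^l$ is the minimal polynomial of a uniformizer $\pi$, the terms of $\pi E'(\pi)$ have distinct valuations. Thus
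\begin{equation}\label{coef}
v(l\,d_l\pi^l)\ge s+m/e,\quad\text{with equality exactly for } l=m.
\end{equation}
It follows that $p^s\mid e$, that $s=v(e)$ if $m=e$, and that $s>v(m)$ if $m<e$. It also follows that
\begin{equation}\label{taylor}
v_{1/e}(E^{[j]})\ge\delta-v(j)-(j-1)/e\qquad(j\ge1),
\end{equation}
and that this inequality is strict when $p=j=2$ and $m$ is odd.

The ramification break of a cyclic extension of $K$ of degree $p$ is at most $e^*:=pe/(p-1)$.

\begin{dfn}
A totally ramified $\mathbb Z_p$-extension $K_\infty/K$ is \emph{admissible} if its first ramification break $i$ satisfies $i\ge e^*-1$, and if moreover $i=e^*$ in the case $p=2$, $m=e$.
\end{dfn}

\begin{prop}
Admissible extensions exist.
\end{prop}

\begin{proof}
We need a character $G_K\to\mathbb Z_p$ whose reduction modulo $p$ has the required break. Recall that $\mathrm{Br}(K)[p]=H^1(k,\mathbb Z/p)$, and that restriction to a finite extension multiplies this invariant by the ramification index \cite[XII \S3]{Ser79}.

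\emph{The case $p=2$, $m=e$.} The extension $K(\sqrt{-1})/K$ is ramified. Otherwise, transitivity of the different through $\mathbb Q_2(\sqrt{-1})$ and the bound of \cite[III \S6]{Ser79} would give $\delta+1/e\le v(e)+1/2$. So this extension splits $\mathrm{Br}(K)[2]$, and the Bockstein map $y\mapsto(y,y)=(-1,y)$ is onto $H^2(K,\mathbb Z/2)$. Let $y$ be a uniformizer which is a norm from $K(\sqrt{-1})$. Its quadratic character has break $2e$ and lifts to $\mathbb Z/4$. For $n\ge2$, adding $2^{n-1}\psi$ to a character modulo $2^n$ changes the obstruction to lifting it by the Bockstein of $\psi$. We can therefore lift to $\mathbb Z_2$.

\emph{The case $p-1\nmid e$.} The inertia group of $K(\mu_p)/K$ acts trivially on $\mathrm{Br}(K(\mu_p))[p]$ and nontrivially on $\mu_p$. Hence $H^2(K,\mathbb Z/p)=0$, and every character lifts. The integer $i=\lfloor e^*\rfloor$ is prime to $p$, and $X^p-X=\pi^{-i}$ defines a cyclic extension with break $i$ \cite[III \S2]{FV02}.

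\emph{The remaining cases, with $k$ finite.} The units of level $e^*-1$ span a subspace of $K^\times/K^{\times p}$ of dimension at least $1$, and at least $2$ if $\mu_p\subset K$. So it is not contained in the span of the roots of unity, and class field theory provides the character.

\emph{The remaining cases, with $k$ infinite.} Let $K'$ be the maximal unramified subextension of $K(\mu_{p^\infty})/K$, with residue field $k'$. It is finite over $K$ and contains $\mu_p$. A norm compatible sequence of principal units $y_n\in K(\mu_{p^n})$ gives compatible classes $\mathrm{cor}(y_n\otimes\zeta_{p^n}^{\otimes-1})\in H^1(K,\mathbb Z/p^n)$ (Soul\'e's twist). Suppose that its norm to $K'$ is $1+z\pi$ modulo $\pi^2$. Over $K(\mu_p)$, the first of these classes is then the Kummer class of a unit congruent to
\[
1+\pi\sum_{\tau\in\mathrm{Gal}(k'/k)}\omega(\tau)^{-1}\tau(z),
\]
where $\omega$ is the cyclotomic character modulo $p$. The break is $e^*-1$ if the sum is nonzero. In each layer of degree $p$ above $K'$, the norm acts on units of level $1$ modulo level $2$ by a nonzero additive polynomial, which is bijective for almost all layers \cite[V \S3]{Ser79}. By the theory of the field of norms \cite[\S2]{Win83}, the possible $z$ thus include all values on $k'$ of a nonzero additive polynomial. Since $k$ is infinite, the $\tau$ are algebraically independent, and the sum is nonzero for one of these values.
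\end{proof}

We fix an admissible extension, with layers $K_n$ (so $K_0=K$), rings of integers $\OO_n$ and maximal ideals $\mm_n$, and a topological generator $g$ of its Galois group. We set
\[
a=i+1-e\ge1,\qquad r=(p-1)a-e\in[0,p-1],\qquad t_n=\frac1{ep^n},\qquad \epsilon=1+\delta+\frac ae\ge2.
\]
Since $i>e/(p-1)$, the upper breaks are $i+ne$ \cite{Wym69,Mar71}. The lower breaks are therefore $i_n=i+e(p+\dots+p^n)$, and
\begin{equation}\label{breaks}
i+1=pa-r,\qquad i_{n+1}+1=p(i_n+1)-r,\qquad (p-1)(i_n+1)=ep^{n+1}+r.
\end{equation}
Let $\tr_n:K_\infty\to K_n$ be the trace divided by the degree.

\begin{lem}\label{tate}
\begin{enumerate}
\item The map $\tr_n$ preserves integers. If $r=p-1$, it preserves maximal ideals.
\item If $x\in\widehat K_\infty$ and $(g^{p^n}-1)x\in p\widehat\OO_\infty$, then $x-\tr_nx\in\widehat\OO_\infty$.
\item Let $X$ be the kernel of $\tr_0$ on $\OO_n$. Then $pX\subset(g-1)X$. If $p$ is odd, then $\mm_0^{e-1}X\subset(g-1)X$.
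\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{breaks}, the different of $K_{j+1}/K_j$ is $p\,\mm_{j+1}^r$. Hence $\tr_j(\mm_{j+1}^l)=\mm_j^{\lfloor(l+r)/p\rfloor}$, which proves 1. So $\widehat\OO_\infty$ is the completed direct sum of $\OO_n$ and of the $Y_j=\ker(\tr_j|\OO_{j+1})$ for $j\ge n$. The characteristic polynomial of $g$ on the $\OO_K$-module $Y_j$ is the $p^{j+1}$th cyclotomic polynomial. Thus $g^{p^n}-1$ divides $p$ in $\mathrm{End}(Y_j)$ for $j\ge n$, and $Y_j/(g-1)Y_j$ has length $e$. For odd $p$, this last module is not cyclic, because it surjects onto $\OO_{j+1}/(\OO_j+\mm_{j+1}^3)\simeq k^2$. It is then killed by $\mm_0^{e-1}$.
\end{proof}

\section{Frobenius on an annulus}\label{annulus}

We now lift the action of $g$ to characteristic zero together with a frobenius, at the cost of introducing poles.

By lemma \ref{tate}.1 and Newton's identities, every $x\in\OO_{n+1}$ satisfies
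\begin{equation}\label{norm}
x^p\equiv(-1)^{p-1}\mathrm N_{K_{n+1}/K_n}(x)\mod px.
\end{equation}
So $\OO_n/p=(\OO_{n+1}/p)^p$, and we can choose uniformizers $\pi_n$ with $\pi_{n+1}^p\equiv\pi_n\bmod p$. Let $\iota_n:R\to\OO_n$ be the $\sigma^{-n}$-linear evaluation at $\pi_n$. These maps identify $k[[u]]$ with the limit of the $\OO_n/p$ under $p$th powers. Hence $g$ acts on $k[[u]]$, and $g^{p^n}(u)-u$ has order $i_n+1$.

\begin{lem}\label{modp}
Let $l\in\mathbb Z$. Every element of $u^{pl}k[[u]]$ has the form
\[
g(y)-(g(u)')^p\,y-x^p\qquad\text{with } y\in u^{pl-i}k[[u]],\ x\in u^lk[[u]].
\]
\end{lem}

\begin{proof}
Note that $(g(u)')^p\equiv1\bmod u^{pi}$. Since $k$ is perfect, it is enough to obtain, for each $n\ge pl$, one element of order exactly $n$, with $x,y\to0$ as $n\to\infty$. If $p\mid n$, take $y=0$. If $p\nmid n-i$, take $y=u^{n-i}$ and $x=0$.

Assume now $n\equiv i\not\equiv0\bmod p$. Let $N=\prod_{j<p}g^j(u)$, so that $g(N)-N$ has order $p+i_1$. We have $g^j(u)/u-1=\sum_{d\ge1}\binom jd(g-1)^d(u)/u$. The $d$th term has degree $d$ in $j$ and order at least $di$. A polynomial of degree less than $p-1$ has sum zero on $\mathbb F_p$. So the power sums of the $g^j(u)/u-1$ have order at least $(p-1)i$. One of these $p$ elements is zero, and Newton's identities show that $N-u^p$ has order at least $p+(p-1)i$.

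Let $z=u^{n-i_1-p}$, which is a $p$th power, and $y=z(N-u^p)$. Then
\[
g(y)-(g(u)')^py=g(z)(g(N)-N)-g(z)(g(u)-u)^p+(g(z)-(g(u)')^pz)(N-u^p).
\]
The first term has order $n$. The third has order at least $n-i_1+(2p-1)i>n$. The second is a $p$th power of order $n-i_1+pi=n-(p-1-r)$. This is the largest multiple of $p$ below $n$, so it is at least $pl$. For the same reason, $y$ has order at least $pl-i$.
\end{proof}

For a frobenius lift $\phi$ and a $W$-linear lift $\gamma$ of $g$, we write
\[
f=\phi(u),\qquad G=\gamma(u),\qquad\Theta=\gamma(f)-\phi(G)=f(G)-G^\sigma(f).
\]
Adding $p^ny$ to $f$ and $p^nx$ to $G$ changes $\Theta$, modulo $p^{n+1}$, by $p^n$ times the expression in lemma \ref{modp}. We set $\kappa=1$ if $p=2$, and $\kappa=0$ otherwise.

\begin{prop}\label{modp2}
We can choose $f,G\in uR$ with $\Theta\in p^2u^{p\kappa}R+p^3R$. Moreover,
\begin{equation}\label{shape}
\forall n\ge0,\quad\gamma^{p^n}(u)-u\in u^{i_n+1}R^\times+p\,u^{i_n+1-ep^n}R+p^2uR.
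\end{equation}
\end{prop}

\begin{proof}
Take any $G\in R$, and take $f\in R$ with $\iota_1(f)=\pi_0$. Then $\iota_1(\gamma f)\equiv\pi_0\bmod p^2$ and $\iota_1(\phi G)\in\OO_K$. Hence $\Theta/p$ is a $p$th power modulo $(p,u^{pe})$. Since $pe\ge i$, lemma \ref{modp} allows us to assume $\Theta\in p^2R$. The contraction $z\mapsto\sigma^{-1}(f(z))$ of $pW$ has a fixed point. After translating $u$ by it, we have $f(0)=0$. Then $\Theta(0)\in p^2W$ gives $G(0)\in p^2W$, and we may assume $G(0)=0$.

Let $d=i_n+1$ and $P=\gamma^{p^n}(u)-u=u^dU+pP_1$, with $U\in R^\times$. Modulo $p^2$, we have $\phi(P)\equiv f(u+P)-f(u)\in(P^p,pP)\subset(u^d,p^2)$. As $u$ divides $f$, we get $P_1^p\in(p,u^d)$. This proves \eqref{shape}, because $\lceil d/p\rceil=d-ep^n$.

If $p=2$, then $a\ge2$, and \eqref{shape} gives $G'(0)\equiv1\bmod4$. So $\Theta(0)=0$ and $\Theta'(0)=f'(0)(G'(0)-\sigma G'(0))\in8W$.
\end{proof}

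Let $B_N$ be the ring of Laurent series with coefficients in $W$ and $v_{1/N}\ge0$. It is a local ring, and its elements with coefficients in $pW$ form the ideal $pu^{-N}B_N$. One checks on monomials that, for $h\in u^jB_N$ and $y,y'\in u^dB_{N'}^\times$ with $N'\ge dN$,
\begin{equation}\label{subst}
h(y)\in u^{jd}B_{N'},\qquad h(y)-h(y')\in(y-y')u^{(j-1)d}B_{N'}.
\end{equation}
We write $B=B_a$ and $B'=B_{pa}$.

\begin{prop}\label{dagger}
There exist $G^\dagger\in G+p^2B$ and $f^\dagger\in f+p^2u^{p\kappa-i}B'$ that define commuting endomorphisms $\gamma^\dagger$ and $\phi^\dagger$ of the $p$-adic completion of $W((u))$.
\end{prop}

\begin{proof}
All pairs $(\tilde f,\tilde G)$ in these two cosets satisfy $\tilde f\in u^pB'^\times$ and $P:=\tilde G-u\in u^{i+1}B'\cap u^{a+1}B$. Suppose that the error $\Theta$ of such a pair lies in $J_n:=p^nu^{pl}B'$, where $n\ge2$ and $l=\kappa-(n-2)a$. This holds for $(f,G)$ and $n=2$. By lemma \ref{modp}, there are corrections $y\in p^nu^{pl-i}R$ and $x\in p^nu^lR$ that make the error divisible by $p^{n+1}$. They preserve the two cosets, and they change the error by
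\[
[\tilde f(\tilde G+x)-\tilde f(\tilde G)]+[y(\tilde G+x)-y]-[P^\sigma(\tilde f+y)-P^\sigma(\tilde f)]-x^\sigma(\tilde f+y).
\]
Each of the four terms lies in $J_n$, by \eqref{subst} and the inequalities $l\le1$ and $i\le pa$. The new error therefore lies in $pu^{-pa}J_n=J_{n+1}$, and the process converges.
\end{proof}

Formula \eqref{shape} holds for $\gamma^\dagger$, with $p^2B$ in place of $p^2uR$. We shall also use the following remark: if an automorphism $\gamma'$ satisfies $v_t(\gamma'(u)/u-1)\ge\lambda>0$, then $\gamma'-1$ increases $v_t$ by at least $\lambda$.

\begin{prop}\label{points}
There exist $u_n\in\pi_n+p\OO_n$, for $n\ge1$, such that the $\sigma^{-n}$-linear evaluation of $G^\dagger$ at $u_n$ is $g(u_n)$.
\end{prop}

\begin{proof}
For $n\ge1$, we have $v_{t_{n+1}}((f^\dagger-f)/u)\ge2-at_1>1$. So the $\sigma^{-n-1}$-twist of $f^\dagger$ maps $\pi_{n+1}+p\widehat\OO_\infty$ to $\pi_n+p\widehat\OO_\infty$, and it multiplies distances by at most $|p|$. There is thus a unique sequence $(u_n)$ in these discs which is compatible with these maps. The same holds with $g(\pi_n)$ in place of $\pi_n$. In that case both $(g(u_n))$ and the sequence of values of $G^\dagger$ are solutions, so they agree.

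It remains to see that $u_n\in K_n$. By \eqref{shape}, the operator $(\gamma^\dagger)^{p^n}-1$ increases $v_{t_n}$ by some $\lambda>1$. Hence $v((g^{p^n}-1)^ju_n)\ge j\lambda$ for all $j$. Applying lemma \ref{tate}.2 $j$ times gives $v(u_n-\tr_nu_n)\ge\lfloor j\lambda\rfloor-j$, which tends to infinity.
\end{proof}

From now on, $\iota_n$ denotes evaluation at $u_n$, so that $\iota_n\gamma^\dagger=g\iota_n$.

\begin{lem}\label{f0}
There exists $f_0\in u^p+puR$ such that $\pi:=\iota_1(f_0)$ lies in $K$ and $f^\dagger-f_0\in pu^{1+p\kappa}B'$.
\end{lem}

\begin{proof}
We have $f^\dagger-f\in pu^{1+p\kappa}B'$. So it suffices to show that $z:=\iota_1(f)$ lies in $\OO_K+pu_1^{1+p\kappa}\OO_1$. For odd $p$, this follows from \eqref{norm}.

For $p=2$, write $z=\pi+yu_1$ with $\pi\in\OO_K$ and $y\in2\OO_K$. Let $P=G-u$, so that $v_{1/e}(P)\ge2$ by \eqref{shape}. Modulo $4\pi\OO_1$, we have $g(z)=\iota_1(\gamma^\dagger f)\equiv\iota_1(\gamma f)\equiv\iota_1(\phi G)=G(z)$. Hence $g(z)-z\equiv P(z)\equiv P(\pi)$. Applying $\tr_0$ gives $P(\pi)\equiv0$. Therefore $y(g(u_1)-u_1)\in4\pi\OO_1$. Since $v(g(u_1)-u_1)=1+r/(2e)$, we obtain $v(y)>1$, that is, $y\in2\pi\OO_K$.
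\end{proof}

\section{Removing the poles}\label{poles}

We show here that, in a suitable coordinate, $\gamma^\dagger$ is holomorphic up to an error of valuation $\epsilon$. In this section, $\phi$ is the frobenius lift of $R$ defined by $f_0$, and $E=\sum d_lu^l$ is the minimal polynomial of the uniformizer $\pi$ of lemma \ref{f0}.

We have $i>a$ and $p(e-1)<(p-1)i\le pe$. We can therefore fix a rational number $\rho$ with
\[
t_1\le\frac1{(p-1)i}<\rho<\frac1{\max(e,a,p)}.
\]
We set $b=1+\kappa\rho-(2p-2-r)\rho/p$. If $p=2$, then $b=1+r\rho/2$. If $p$ is odd, then $b>1/2$. In all cases $b>1-2\rho$. Let $\Phi$ be the Eisenstein polynomial of degree $pe$ that generates the kernel of $\iota_1$ on $R$.

\begin{lem}\label{log}
There is a derivation $\nabla$ of $\RR_{[\rho/p,\rho]}$ such that $\gamma^\dagger=\exp\nabla$ on $\RR_\rho$ and $\nabla(u)/\Phi$ is a unit. Up to factors in $W^\times$, the dominant term of $\nabla(u)$ is $u^{i+1}$ for $t_1<t\le\rho$, and $u^{i_1+1}/p$ for $\rho/p\le t<t_1$. The form $\alpha=du/\nabla(u)$ is preserved by $\phi^\dagger:\RR_\rho\to\RR_{\rho/p}$.
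\end{lem}

\begin{proof}
Let $\gamma'$ be an automorphism of a closed annulus on which $v_t(\gamma'(u)/u-1)>1/(p-1)$. Then $\log\gamma'$ is a derivation whose exponential is $\gamma'$. Moreover $(\log\gamma')(u)=(\gamma'(u)-u)(1+h)$ with $v_t(h)>0$, because $(\gamma'-1)^n(u)$ is $\gamma'(u)-u$ times a divided difference of $(\gamma'-1)^{n-1}(u)$.

By \eqref{shape}, the dominant term of $\gamma^\dagger(u)-u$ at $\rho$ is $u^{i+1}$, and that of $(\gamma^\dagger)^p(u)-u$ at $\rho/p$ is $u^{i_1+1}$. Also $i_1\rho/p\ge i\rho>1/(p-1)$. So the above applies to $\gamma^\dagger$ on the circle $\rho$ and to $(\gamma^\dagger)^p$ on the whole annulus. We set $\nabla=\frac1p\log(\gamma^\dagger)^p$. Then $\nabla(u)$ has exactly $i_1-i=pe$ zeros in the annulus. They are the roots of $\Phi$, since $g^p(u_1)=u_1$. Finally, $\phi^\dagger$ commutes with $\nabla$.
\end{proof}

We study the polar part of $\alpha$ through the linear forms $R\to W[1/p]$ given by residues on the two circles:
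\[
\lambda(h)=\res_\rho(h\alpha),\qquad\Lambda(h)=\tfrac1p\res_{\rho/p}(h\alpha),\qquad\nu=\Lambda-\lambda/p.
\]
Letting $t$ tend to $t_1$ in lemma \ref{log}, we see that both $\Lambda(h)$ and $\lambda(h)/p$ have valuation at least $v_{t_1}(h)-i_1t_1$. Since $\nu$ vanishes on $\Phi R$, we obtain
\begin{equation}\label{bounds}
v(\Lambda(h))\ge v_{t_1}(h)-i_1t_1,\qquad v(\nu(h))\ge v(\iota_1h)-i_1t_1,\qquad\text{where } i_1t_1<1+a/e.
\end{equation}
For a linear form $\mu$, we write $T\mu=\sigma^{-1}\circ\mu\circ\phi$ and $\mu^\sharp=\sum_{n\ge0}\mu(u^n)u^{-n-1}$. Thus $\lambda^\sharp du$ is the polar part of $\alpha$ on the circle $\rho$. We put
\[
\mu_j=p^{-j}T^{j+1}\nu\quad(0\le j\le s),\qquad\mu_{s+1}=p^{-s-1}T^{s+2}\Lambda.
\]

\begin{lem}\label{exact}
We have $\alpha=A\,du+dH$ with $A,H\in\RR_\rho$, where $v_\rho(H)\ge b-i\rho$ and the polar part of $A$ is $\sum_{j=0}^{s+1}\mu_j^\sharp$. In particular, $A$ has dominant term $u^{-i-1}$, up to $W^\times$.
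\end{lem}

\begin{proof}
Call $\mu$ negligible if $v(\mu(h))\ge v_\rho(uh')+b-i\rho$ for all $h\in R$. This property is stable under $T/p$, because $f_0'\in pR$ and $\phi$ does not decrease $v_\rho$.

The map $\phi^\dagger$ has degree $p$ and preserves $\alpha$, so $\sigma\lambda(h)=\frac1p\res_{\rho/p}(\phi^\dagger(h)\alpha)$. By lemma \ref{f0},
\[
v_{\rho/p}(f^\dagger/f_0-1)\ge b_0:=1+\kappa\rho-(p-1)\rho/p>1/(p-1).
\]
Hence $v_{\rho/p}((f^\dagger)^n-f_0^n)\ge n\rho+v(n)+b_0$. As $b_0-i_1\rho/p=b-i\rho$, the form $\lambda-T\Lambda$ is negligible. Now $T\Lambda=T\nu+T\lambda/p$. By iteration, $\mu:=\lambda-\sum\mu_j$ is negligible. We take $H=-\sum_{n\ge1}\mu(u^n)u^{-n}/n$. It converges at $\rho$, because the same estimate holds for a slightly larger value of $\rho$.
\end{proof}

Next, we construct an approximate denominator for $A$. For $0\le j\le s$, we set
\[
e_j=\frac e{p^j},\quad a_j=\frac{e_j+r}{p-1},\quad m_j=\Big\lceil\frac m{p^j}\Big\rceil,\quad\eta_j=s+1-j+\frac{m_j-1}{e_j},\quad E_j=\sum_l\sigma^{-j}(d_{p^jl})u^l.
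\]
Then $E_j$ is an Eisenstein polynomial of degree $e_j$. Also $a_j=a-e_1-\dots-e_j$ is a positive integer, and $a_j/e_j\ge a/e$. The polynomial
\[
Q=E_0E_1\cdots E_s\,u^{a_s}
\]
has degree $i+1$, and
\begin{equation}\label{valQ}
v(Q(y))=j+v(E_j(y))+a_j/e_j\qquad\text{if } v(y)=1/e_j.
\end{equation}

\begin{lem}\label{Ej}
For $1\le j\le s$, we have $v(\iota_1\phi^{j+1}u)=1/e_j$ and $v(\iota_1\phi^{j+1}E_j)\ge\eta_j$.
\end{lem}

\begin{proof}
Since $f_0\in u^p+puR$, induction gives $\iota_1\phi^{j+1}u=\pi^{p^j}+x$ with $v(x)\ge1+1/(pe_j)$. We expand $\iota_1\phi^{j+1}E_j=\sum_ld_{p^jl}(\pi^{p^j}+x)^l$ in powers of $x$. The constant term is $-\sum_{p^j\nmid l}d_l\pi^l$. By \eqref{coef}, its valuation is at least $s+1-j+m/e\ge\eta_j$.

The valuation of $l\,d_{p^jl}\pi^{p^jl}$ is at least $s-j+m/e$ and lies in $\frac1{e_j}\mathbb Z$. It is therefore at least $\eta_j-1+1/e_j$. So the term in $x^n$, for $n\ge1$, has valuation at least
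\[
\eta_j+\Big(1-\frac1{e_j}\Big)(n-1)+\frac1{e_j}\cdot\frac np-v(n).
\]
This is at least $\eta_j$, because $n-1\ge v(n)$ and $n/p\ge v(n)$.
\end{proof}

The next statement is our main estimate.

\begin{prop}\label{estimate}
On the circle $v(u)=1/e$, the function $1/A$ is the product of $E$ and a unit of valuation $a/e$. The polar part $\xi$ of $1/A\in\RR_\rho$ satisfies $v_{1/e}(\xi)\ge\epsilon$. If $p=2$ and $m<e$, then $v_{1/e}(\xi)\ge\epsilon+1/e$, with strict inequality when $m$ is even.
\end{prop}

\begin{proof}
Write $QA=F^++\sum_jF_j$, where $F^+$ is holomorphic and $F_j$ is the polar part of $Q\mu_j^\sharp$. Thus $F_j(y)=\mu_j(Q(u)/(y-u))$. We have $F_0=0$, since $\iota_1\phi E=0$. Over a completed algebraic closure of $K$, let
\[
Z_j=\{y:v(E_j(y))\ge\eta_j\}\quad(1\le j\le s),\qquad Z_{s+1}=\{y:v(y)\ge1/N_0\},\quad N_0=\lceil e_s/p\rceil.
\]
These sets lie in the open disc $v(y)>1/e$.

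\emph{Step 1: $F_j$ extends analytically to the complement of $Z_j$, and $|F_j|<1$ there.} Let $j\le s$. By \eqref{bounds}, \eqref{valQ} and lemma \ref{Ej},
\[
v(\mu_j(Qu^lE_j^n))>(n+1)\eta_j+l/e_j-1.
\]
Both sides lie in $\frac1{e_j}\mathbb Z$, so they differ by at least $1/e_j$. Let $E_{j,l}$ be the quotient of $E_j$ by $u^{l+1}$ in the Euclidean division. Expanding $1/(y-u)$ gives
\[
F_j(y)=\sum_{n\ge0}\ \sum_{0\le l<e_j}\mu_j(Qu^lE_j^n)\,\frac{E_{j,l}(y)}{E_j(y)^{n+1}}.
\]
With $t=\min(v(y),1/e_j)$, the general term has valuation at least
\[
(n+1)\big(\eta_j-v(E_j(y))\big)-(e_j-1-l)(1/e_j-t).
\]
If $t<1/e_j$, then $v(E_j(y))=e_jt$. So for $y\notin Z_j$, this bound is positive and tends to infinity with $n$.

For $j=s+1$, let $\vartheta=\min(p,e_s+1)/e_s$. We have $v_{t_1}(\phi^{s+1}u)\ge1/e_s$, hence $v_{t_1}(\phi^{s+2}u)\ge\vartheta$. Moreover $a_s\vartheta\ge1+a_s/e_s$. So \eqref{bounds} gives $v(\mu_{s+1}(Qu^l))>l\vartheta\ge l/N_0$. This valuation is an integer, hence it is at least $(l+1)/N_0$, as required.

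\emph{Step 2: decomposition of $\xi$.} At $\rho$, the dominant term of $QA$ is a constant in $W^\times$. By step 1, the same is true of $F^+$. Consequently $|1/A|=|Q|$ on the whole disc $v(y)\ge\rho$ with the $Z_j$ removed. This proves the first assertion.

If $j\le s$ and $\eta_j>1$, then $Z_j$ is a finite union of closed discs contained in the circle $v(y)=1/e_j$. The other $Z_j$ make up one central disc $v(y)\ge1/N$. Here $N=e_s$ if $s\ge1$ and $m\le p^s$, and $N=N_0$ otherwise. By the Mittag-Leffler decomposition \cite[\S2.2]{FP04}, $\xi$ is a sum of functions $\xi_Z$, one for each of these discs $Z$. The function $\xi_Z$ is analytic outside $Z$, vanishes at infinity, and is bounded by $\sup_Z|Q|$.

\emph{Step 3: the discs on the circles.} Let $\xi_j$ be the sum of the $\xi_Z$ for $Z\subset Z_j$, where $\eta_j>1$. These discs have smaller radius than the circle on which they lie. So \eqref{valQ} gives the strict inequality $v_{1/e_j}(\xi_j)>j+\eta_j+a_j/e_j$. By Galois invariance, $\xi_j$ has coefficients in $W[1/p]$. Hence
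\[
v_{1/e_j}(\xi_j)\ge s+1+\frac{m_j+a_j}{e_j}\ge s+1+\frac{m+a}e=\epsilon+\frac1e.
\]
Since $\xi_j$ is polar, $v_{1/e}(\xi_j)>\epsilon+1/e$.

\emph{Step 4: the central disc.} On this disc $v(Q)\ge s+1+a_s/N$. So the coefficient of $u^{-l}$ in $\xi_Z$ has valuation at least $s+1+\lceil(a_s+l)/N\rceil$. As $N<e$, the bound $v_{1/e}(\xi_Z)\ge\epsilon$ follows from
\[
(a_s+1)/N\ge(m+a)/e.
\]
This inequality is clear if $N=e_s$ and $m\le p^s$. If $N=N_0\le(e_s+p-1)/p$, then
\[
\frac{a_s+1}N\ge\frac p{p-1}\Big(1+\frac r{e_s+p-1}\Big)\ge\frac p{p-1}+\frac r{(p-1)e}=1+\frac ae.
\]

Finally, let $p=2$ and $m<e$. Then $s>v(m)$, so $e$ is even. Put $x=r+l$. The value of $v_{1/e}$ on the term in $u^{-l}$ exceeds $\epsilon+1/e$ by at least
\[
D=\lceil(e_s+x)/N\rceil-1-(m+x)/e.
\]
If $N\ne N_0$, then $N=e_s\ge2$ and $m<2^s$. With $n=\lceil x/e_s\rceil\ge1$, we find $D>n-1/e_s-n/2^s\ge0$. If $N=N_0$, then $e_s\ge2N-1$. With $n=\lceil(x-1)/N\rceil$, we find $D\ge n+1-(m+nN+1)/e\ge(e-m-1)/e$. This is nonnegative, and positive when $m$ is even.
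\end{proof}

\begin{prop}\label{approx}
There exist a lift $G\in R$ of $g(u)$ and elements $u_n\in\pi_n+p\OO_n$, for $n\ge0$, such that
\[
G(u_0)=u_0\qquad\text{and}\qquad v\big(G^{\sigma^{-n}}(u_n)-g(u_n)\big)\ge\epsilon\quad\text{for all } n\ge1.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a change of variable.} We solve $\sum_{j\ge1}A^{[j-1]}\tau^j/j=H$ in the ball $v_\rho(\tau)\ge b+\rho$ of $\RR_\rho$. The map
\[
\tau\mapsto H/A-\sum_{j\ge2}(A^{[j-1]}/A)\,\tau^j/j
\]
is a contraction of this ball if $(j-1)b>v(j)$ for all $j\ge2$. This fails only when $p=j=2$ and $r=0$. In that case $i+1$ is even, so $v_\rho(uA'/A)>0$, and the map is still a contraction. Differentiating the equation shows that $\alpha$ is the pullback of $A\,du$ under $S=u+\tau$. Hence
\[
S\circ G^\dagger\circ S^{-1}=\exp\big(A^{-1}\tfrac d{du}\big)(u).
\]

We factor $S=S^+\circ S^-$, where $S^\pm=u+\tau^\pm$, the series $\tau^+$ is holomorphic, $\tau^-$ is polar, and $v_\rho(\tau^\pm)\ge b+\rho$. For this we solve $\tau^++\tau^-=\tau-(\tau^+(u+\tau^-)-\tau^+)$, again by contraction. From $b+\rho>1-\rho$, we get $v_{1/e}(\tau^+)>1-1/e$ and $v_{t_1}(\tau^-)>1-t_1$. These valuations lie in $\frac1e\mathbb Z$ and $t_1\mathbb Z$ respectively. So
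\[
v_{1/e}(\tau^+)\ge1,\qquad v_{t_1}(\tau^-)\ge1.
\]

\emph{Step 2: the series $G$.} The series $S^-\circ G^\dagger\circ(S^-)^{-1}$ has coefficients in $W$ and lifts $g(u)$. Let $G$ now denote its holomorphic part, and replace $u_n$ by $\iota_n(S^-)\in u_n+p\OO_n$ for $n\ge1$.

Let $h=1/A-\xi$ and $G_0=\exp(h\frac d{du})(u)$. Both are holomorphic, and $G_0-u$ is $h$ times a holomorphic unit of valuation $0$. The exponential does not increase distances between operators of norm less than $|p|^{1/(p-1)}$. So $v_\rho(S\circ G^\dagger\circ S^{-1}-G_0)\ge v_\rho(\xi)$. Conjugating by the holomorphic series $S^+$, we obtain two facts. First, the polar part that we dropped in defining $G$ has $v_\rho\ge v_\rho(\xi)\ge\epsilon$. By proposition \ref{points}, this proves the assertion for $n\ge1$. Second, $G_1:=S^+\circ G\circ(S^+)^{-1}$ satisfies $v_\rho(G_1-G_0)\ge v_\rho(\xi)$.

\emph{Step 3: the fixed point.} By the second fact and proposition \ref{estimate}, we have in $\RR_{1/e}$
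\[
G_1-u=U\cdot(E+\zeta),
\]
where $U$ is a unit of valuation $a/e$, and $v_{1/e}(\zeta)\ge\delta+t$ with $t=v_{1/e}(\xi)-\epsilon+1\ge1$.

Suppose first that $p$ is odd or $m<e$. We claim that $x\mapsto x-(E+\zeta)(\pi+x)/E'(\pi)$ is a contraction of the ball $v(x)\ge t$ of $K$. The term $\zeta$ is contracting because $t>1/e$. By \eqref{taylor}, the term $E^{[j]}(\pi)x^j$, for $2\le j\le e$, is contracting if $(j-1)(t-1/e)>v(j)$. This holds for odd $p$. For $p=2$, we have $t\ge1+1/e$, and it can fail only for $j=2$ and $t=1+1/e$. Then $m$ is odd, and \eqref{taylor} is strict. This proves the claim. So $G_1$ has a fixed point in $\pi+p\OO_K$, and we let $u_0$ be its image under $(S^+)^{-1}$.

If $p=2$ and $m=e$, then $r=1$ by admissibility, and $\epsilon=s+3$ is an integer. For $u_0=(S^+)^{-1}(\pi)$, we have $G(u_0)-u_0\in p^\epsilon\OO_K$. We remove this error by adding an element of $p^\epsilon R$ to $G$.
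\end{proof}

\section{Existence of twisted charts}\label{charts}

We now turn the approximate solution into an exact solution of \eqref{witt}.

We take $G$ and $u_n$ from proposition \ref{approx}, and let $\iota_n$ be the $\sigma^{-n}$-linear evaluation at $u_n$. We let $\gamma(u)=G$ and $\pi=u_0$, and we denote by $E$ the minimal polynomial of $\pi$. Then $G=u+cE$, where $c$ has order $a$ modulo $p$.

Choose frobenius lifts $\phi_n$ of $R$ with $\iota_{n+1}\phi_n=\iota_n$, and let $y_n^0=\phi_{n-1}\cdots\phi_0(u)$. Then $\iota_n(y_n^0)=\pi$ and $(y_n^0)'\in p^nR$. By Dwork's lemma, any sequence $(y_n)$ with $y_0=u$ and $y_n\in y_n^0+p^{n+1}R$ is the sequence of ghost components of some $w\in\WW(R)$. We want
\begin{equation}\label{ghost}
\gamma(y_n)-y_n\in E^{\sigma^n}(y_n)R.
\end{equation}

Fix $n\ge1$, and assume that $y_0,\dots,y_{n-1}$ satisfy \eqref{ghost}. Let $y\in y_n^0+p^{n+1}R$ be a candidate for $y_n$. To lighten the notation, we write $E(y)$ for $E^{\sigma^n}(y)$, and similarly for the derivatives of $E$. The ring $R/E(y)$ is a discrete valuation ring with uniformizer $u$, and $p$ has order $ep^n$ in it. On polynomials of degree less than $ep^n$, its valuation is $v_{t_n}$.

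\begin{lem}\label{divide}
Let $w\in\WW_{n+1}(R)$ have ghost components $y_0,\dots,y_{n-1},y$. Then
\[
\gamma(w)-w=E(w)\mathbf x+V^n[z],
\]
where $\mathbf x\in\WW_{n+1}(cR)$, $\mathbf x_0=c$, and $z/c$ is a polynomial of degree less than $ep^n$. In particular $\gamma(y)-y=E(y)h+p^nz$, where $h$ is the last ghost component of $\mathbf x$. Moreover
\[
v_{t_n}(h)=v(\tr_0\iota_nh)=a/e.
\]
\end{lem}

\begin{proof}
We have $\gamma(w)-w-E(w)[c]\in V\WW_n(cR)$. Suppose that the remainder lies in the image of $V^j$, with $j$th component $cz'$. By Weierstrass division of $z'$ by $E^{\sigma^j}(y_j)$, we can subtract some $E(w)V^j[cx']$ and assume $\deg z'<ep^j$. If $j<n$, then \eqref{ghost} forces $z'=0$, because $pc\ne0$ in the domain $R/E^{\sigma^j}(y_j)$. This proves the first assertion.

We have $h=c^{p^n}+\sum_{j\ge1}p^j\mathbf x_j^{p^{n-j}}$. The $j$th term has $v_{t_n}\ge j+a/(ep^j)>a/e$. Also $\iota_n(c)^{p^n}\in\pi^aW^\times+\pi^{a+1}\OO_n$, since $u_n^{p^n}\equiv\pi\bmod p$. If $r=p-1$, we conclude by the second part of lemma \ref{tate}.1. Otherwise, either $a<e$, or $p=2$ and $a=e$. In both cases $j+a/(ep^j)\ge(a+1)/e$, and the first part of lemma \ref{tate}.1 is enough.
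\end{proof}

\begin{lem}\label{newton}
There exists $y_n\in y_n^0+p^{n+1}R$ that satisfies \eqref{ghost}.
\end{lem}

\begin{proof}
In this proof, the valuation of an element of $R$ means $v_{t_n}$. Call $v_{t_n}(z)$ the \emph{precision} of $y$. It is also the valuation of $p^{-n}(\gamma(y)-y)$ in $R/E(y)$. Since $(y_n^0)'\in p^nR$, proposition \ref{approx} and Taylor's formula show that $y_n^0$ has precision at least $\epsilon$. Let $y$ have precision at least $\mu$, where $\epsilon\le\mu\in\frac1e\mathbb Z$. We improve it to $\mu+1/e$.

Let $\beta_0=\tr_0(\iota_nz)/(E'(\pi)\tr_0(\iota_nh))\in K$, so that $v(\beta_0)\ge\mu-\epsilon+1$. By lemma \ref{tate}.3, there exists $\beta_1\in\OO_n$ with
\[
(g-1)\beta_1=E'(\pi)\iota_n(h)\beta_0-\iota_n(z),\qquad v(\beta_1)\ge\max(\mu-1,\ \mu-\epsilon+1+1/e).
\]
For $p=2$, we use here that $\epsilon\ge2+1/e$. Write $\beta_0=\iota_n(C(y_n^0))$ and $\beta_1=\iota_n(b_1)$, with polynomials $C$ and $b_1$ of degrees less than $e$ and $ep^n$. Both are divisible by $p$. Put
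\[
b_0=C(y),\qquad\tilde y=y+p^n(b_0+b_1).
\]
Then $p^{-n}(\gamma(\tilde y)-\tilde y-E(\tilde y)h)$ equals
\[
\big[z+(\gamma-1)b_1-E'(y)hb_0\big]+(\gamma-1)b_0-E'(y)hb_1-h\sum_{j\ge2}p^{n(j-1)}E^{[j]}(y)(b_0+b_1)^j.
\]
We check that each term has valuation at least $\mu+1/e$ modulo $E(\tilde y)$. For the last two, this follows from \eqref{taylor}. The term $(\gamma-1)b_0$ is a multiple of $\gamma(y)-y$. Modulo $E(\tilde y)$, the latter equals $(E(y)-E(\tilde y))h+p^nz$, which has valuation at least $n+\mu$.

The bracket has valuation at least $\mu-1$. Its image under $\iota_n$ has valuation at least $\mu+1/e$. Indeed, $\iota_n(y)\equiv\pi\bmod p^{n+1}$, and $v(\iota_n\gamma b_1-g\beta_1)\ge v(\beta_1)+\epsilon-t_n$ by proposition \ref{approx}. By Weierstrass division, the bracket is therefore $qE(y_n^0)+z'$, with $v_{t_n}(q)\ge\mu-2$ and $v_{t_n}(z')\ge\mu+1/e$. We conclude because $E(y_n^0)-E(\tilde y)$ has valuation at least $n+1+\delta\ge2+1/e$.

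The corrections tend to $0$ in the $\mm$-adic topology as $\mu\to\infty$. The limit satisfies \eqref{ghost}, because ideals of $R$ are closed.
\end{proof}

\begin{thm}\label{exist}
Every $K$ has a twisted chart. If $e\ge2$, then $\gamma$ can be chosen to lift the action of any topological generator of the Galois group of any admissible extension on its field of norms.
\end{thm}

\begin{proof}
For $e=1$, see examples \ref{examples}. For $e\ge2$, lemma \ref{newton} provides the $y_n$ by induction. Then $z=0$ in lemma \ref{divide} for every $n$, and we obtain \eqref{witt} in the limit.
\end{proof}

\section{Absolute hyper calculus}\label{hyper}

We attach a flat groupoid to a twisted chart and describe its representations. The field $K$ is arbitrary again, and we fix a twisted chart $(E,c)$ with Witt vectors $w$ and $\mathbf x$.

Let $S$ be a $W$-algebra in which $p$ is nilpotent. The objects of the groupoid $\cX(S)$ are the $y\in\WW(S)$ such that $y_0$ is nilpotent and $E(y)_1$ is a unit. A morphism $y\to y'$ is an $x\in\WW(S)$ with $y'=y+E(y)x$. We then have $E(y')=E(y)U$, where $U=1+E[y,y']x$ and $E[\ ,\ ]$ is the divided difference. By looking at residue fields, one sees that $U$ is a unit. The composite of $x$ and $x'$ is $x+Ux'$. This is a presentation of the prismatization of $\OO_K$, but we shall only use the definition just given.

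\begin{lem}\label{flat}
Let $w'\in\WW(R)$ satisfy $w'_0=u$ and $E(w')_1\in R^\times$, and let $y\in\cX(S)$. The functor of pairs $(t,x)$, with $t$ nilpotent and $x:y\to w'(t)$, is represented by an $S$-algebra which is free and faithfully flat.
\end{lem}

\begin{proof}
We must have $t=y_0+E(y_0)x_0$. The other Witt components give one polynomial equation in $x_0,\dots,x_n$ for each $n\ge1$. Modulo the nilpotent ideal $(p,y_0)$, we have $t=0$, $E(y)=V(\upsilon)$ with $\upsilon$ a unit, and $w'(0)-y=V(z)$. The equations become $F(x)=z/\upsilon$, that is, $x_{n-1}^p=(z/\upsilon)_{n-1}$ for $n\ge1$. They form a regular sequence, and the quotient is free on the monomials with exponents less than $p$. We conclude by the local criterion of flatness, applied to the first $n$ equations for each $n$.
\end{proof}

In particular, the full subgroupoid on the objects $w(t)$ is represented by $(R,\cA)$, where $\cA$ is a complete, topologically free $R$-algebra. It has a left structure, a right structure $u\mapsto u+Ex_0$, a comultiplication $\Delta$, and a counit $\mathrm{ev}_0$. The ideal $\mm\cA$ is the same for both structures.

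As in \cite[\S5]{GLQ23}, we describe a \emph{hyperstratification} on a complete $R$-module $M$, that is, a descent datum for this groupoid, by its Taylor map $\theta:M\to M\widehat\otimes_R\cA$. This map is linear for the right structure, and it satisfies $(1\otimes\mathrm{ev}_0)\theta=1$ and $(\theta\otimes1)\theta=(1\otimes\Delta)\theta$.

By \eqref{witt}, the vector $\mathbf x$ is a morphism $w\to\gamma(w)$. It defines a ring homomorphism $\mathrm{ev}_{\mathbf x}:\cA\to R$, which is congruent to $\mathrm{ev}_0$ modulo $c$. We put
\[
D=(\mathrm{ev}_{\mathbf x}-\mathrm{ev}_0)/c,\qquad\partial_M=(1\otimes D)\circ\theta.
\]
We have $D(\varphi\psi)=D(\varphi)\mathrm{ev}_0(\psi)+\mathrm{ev}_0(\varphi)D(\psi)+cD(\varphi)D(\psi)$. So $\partial_M$ is a connection, and this construction is compatible with tensor products.

In particular, $\Delta$ makes $\cA$ a $\cD$-module for the right structure, and $\cD$ acts by operators that are linear for the left structure. For $P\in\cD$ and $\varphi\in\cA$, we set $\langle P,\varphi\rangle=\mathrm{ev}_0(P\varphi)$.

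\begin{lem}\label{dual}
The $\cD$-module $\cA$ is weakly quasi-nilpotent. It has a topological basis $(\omega_n)_{n\ge0}$ for the left structure which is dual to $(\partial^{\langle n\rangle})$. The sequence $0\to R\to\cA\xrightarrow{\partial}\cA\to0$ is split exact.
\end{lem}

\begin{proof}
We use the isomorphisms $\WW[F]\simeq\mathbb G_a^\sharp$ and $\WW^\times[F]\simeq\mathbb G_m^\sharp$ of \cite[\S3.4]{BL22a}. They identify the kernels of frobenius with the divided power hulls of the origin, through the zeroth Witt component.

The scheme $\mathrm{Spec}(\cA/\mm\cA)$ is $\WW[F]$, with group law $x+x'+E'(0)xx'$. It is $\mathbb G_a^\sharp$ if $e\ge2$, and $\mathbb G_m^\sharp$ if $e=1$. In both cases the divided powers $x_0^l/l!$ form a basis of $\cA/\mm\cA$, and $D(x_0)=1$.

If $e\ge2$, then $\partial$ acts on $\cA/\mm\cA$ as $\sum_{l\ge1}D(x_0^l/l!)(d/dx_0)^l$. If $e=1$, the group $\mathrm{Spf}(\cA/E\cA)$ is already $\mathbb G_m^\sharp$ over $W$, through $x\mapsto1+x$. There $D(x_0^l/l!)=c(\pi)^{l-1}/l!$, which is divisible by $p$ for $l\ge2$ by definition \ref{chart}. So $\partial$ acts on $\cA/\mm\cA$ as $(1+x_0)\,d/dx_0$.

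In both cases, $\Psi$ is locally nilpotent on $\cA/\mm\cA$, and the matrix $\langle\partial^{\langle n\rangle},x_0^l/l!\rangle$ is unitriangular. By lemma \ref{nil}, the map $\varphi\mapsto(\langle\partial^{\langle n\rangle},\varphi\rangle)_n$ sends $\cA$ to the module of null sequences in $R$. It is bijective modulo $\mm$, hence bijective. This gives the $\omega_n$.

By duality, $\partial\omega_n=\omega_{n-1}+nE'(0)\omega_n$ and $\omega_0=1$. So the operator $\omega_n\mapsto\partial\omega_{n+1}$ is unipotent modulo $p$, and is therefore bijective. This proves the last assertion.
\end{proof}

\begin{thm}\label{hyperthm}
On a complete $R$-module $M$, a hyperstratification is equivalent to a weakly quasi-nilpotent connection. The \v Cech complex $M\widehat\otimes\cA^{\widehat\otimes\bullet}$ is naturally quasi-isomorphic to $[M\xrightarrow{\partial_M}M]$.
\end{thm}

\begin{proof}
A Taylor map $\theta$ is $\cD$-linear and split injective. So $M$ is weakly quasi-nilpotent, and $Pz=\langle P,\theta(z)\rangle$ for all $P\in\cD$. In other words,
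\[
\theta(z)=\sum_{n\ge0}\partial^{\langle n\rangle}z\otimes\omega_n.
\]
Conversely, given a weakly quasi-nilpotent connection, this series converges by lemma \ref{nil}. Its sum is the only element that pairs to $Pz$ with every $P$. Hence $\theta$ is $\cD$-linear, and in particular linear for the right structure. Pairing the last factor with $P$ sends $(\theta\otimes1)\theta(z)$ to $\theta(Pz)$, and $(1\otimes\Delta)\theta(z)$ to $P\theta(z)$. So the cocycle condition holds.

Now consider the standard resolution $M\to M\widehat\otimes\cA\to M\widehat\otimes\cA\widehat\otimes\cA\to\cdots$. It is a complex of $\cD$-modules, where $\partial$ acts on the last factor. By lemma \ref{dual}, $\partial$ is surjective on each term of the resolution, and the kernels form the \v Cech complex.
\end{proof}

\section{Application to prismatic crystals}\label{appl}

We can now prove our main result. By a \emph{complete crystal}, we mean a compatible family of crystals of $\OO_\Pris/(p,\mathcal I_\Pris)^n$-modules on the absolute prismatic site of $\OO_K$. Vector bundles are examples.

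\begin{thm}\label{main}
Let $K$ be any complete discretely valued field of mixed characteristic with perfect residue field, and let $(E,c)$ be a twisted chart, which exists by theorem \ref{exist}. There is a tensor equivalence $\mathcal E\leftrightarrow M$ between complete crystals on $\OO_K$ and complete $R$-modules with a weakly quasi-nilpotent connection. Vector bundles correspond to finite free modules, and
\[
\mathrm R\Gamma(\OO_{K\Pris},\mathcal E)\simeq[M\xrightarrow{\partial_M}M].
\]
\end{thm}

\begin{proof}
Let $\mathfrak S=(W[[u]],E)$, with frobenius $u\mapsto u^p$, be the Breuil--Kisin prism. It covers the final object of the prismatic topos \cite[example 2.6]{BS23}. Thus crystals are descent data on its \v Cech nerve, and their cohomology is \v Cech cohomology.

The self-product of $\mathfrak S$ is the completion of the $\delta$-ring obtained from $W[[u,u']]$ by freely adjoining $(u'-u)/E(u)$ \cite[proposition 3.13]{BS22}. Ring homomorphisms from a $\delta$-ring to $S$ are the same as $\delta$-homomorphisms to $\WW(S)$. So the $S$-points of this self-product are the triples $(t,t',x)$, with $t$ and $t'$ nilpotent, such that $[t']=[t]+E([t])x$. The composition law is that of $\cX$, as one checks in the triple product, where $E$ is regular. Hence the \v Cech nerve of $\mathfrak S$ is the nerve of the full subgroupoid of $\cX$ on the Teichm\"uller vectors.

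By lemma \ref{flat}, both $[u]$ and $w$ define affine faithfully flat covers of the stack associated with $\cX$. By flat descent, they have the same descent data and the same \v Cech cohomology, and the property of being finite locally free is preserved. It only remains to apply theorem \ref{hyperthm}.
\end{proof}

The ideal $\mathcal I_\Pris$ corresponds to $ER$. So vector bundles over $\OO_\Pris/\mathcal I_\Pris^n$ correspond to finite free $R/E^n$-modules with a weakly quasi-nilpotent connection, for every $n$ and without inverting $p$.

Let $\mathcal N$ be the category of $\cD$-modules in which every element is killed by a power of $\mm$ and by a power of $\Psi$.

\begin{cor}\label{derived}
The $\infty$-category of crystals of derived complete complexes on $\OO_K$ is equivalent to the full subcategory $\mathrm D_{\mathcal N}(\cD)\subset\mathrm D(\cD)$ of complexes with cohomology in $\mathcal N$. The underlying complex of $R$-modules is $\mathrm R\Gamma_\mm$ of the pullback along $w$.
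\end{cor}

\begin{proof}
Local cohomology identifies derived complete complexes with torsion complexes. By flat descent, the first category is thus the category $\mathcal T$ of torsion complexes on the nerve of $(R,\cA)$. It has a left and right complete $t$-structure, and its heart is $\mathcal N$ by theorem \ref{hyperthm}. The same is true of $\mathrm D_{\mathcal N}(\cD)$. Every object of $\mathcal N$ embeds in some $J\otimes\cA$, where $J$ is an injective torsion $R$-module. It suffices to show that
\[
\mathrm{RHom}(M,J\otimes\cA)=\mathrm{Hom}_R(M,J)\qquad(M\in\mathcal N)
\]
in both categories, for then both are the left completion of $\mathrm D^+(\mathcal N)$.

In $\mathcal T$, this is adjunction. In $\mathrm D(\cD)$, we use that $M$ is a union of submodules of finite length. This reduces us to the case $M=k$, with $\partial$ acting by a root $\lambda$ of $\Psi$. By flatness,
\[
\mathrm{RHom}_\cD(\cD/\mm\cD,J\otimes\cA)=\mathrm{RHom}_R(k,J\otimes\cA)=J[\mm]\otimes_k\cA/\mm\cA.
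\]
By lemma \ref{dual}, $\cA/\mm\cA$ is the $\Psi$-power torsion in the dual of $k[\partial]$. So $\partial-\lambda$ is surjective on it, and the counit maps its kernel isomorphically onto $k$.
\end{proof}

Finally, we show that it was necessary to leave the category of prisms. The next statement applies, for example, to $K=\mathbb Q_5(5^{1/3})$.

\begin{prop}\label{nofrob}
Assume $k=\mathbb F_p$, $e<p-1$ and $e\nmid p-1$. Then, for every twisted chart, $\gamma$ commutes with no frobenius lift of $R$.
\end{prop}

\begin{proof}
Let $y=u^p+pw_1$. Then $\OO_L:=R/E(y)$ is the ring of integers of a totally ramified extension of $K$ of degree $p$, through $\pi\mapsto y$. By \eqref{witt}, we have $\partial(y)\in E(y)R$. In particular, $\gamma$ acts on $L$ over $K$. On the other hand, $\partial(y)\equiv Ey'\bmod c$, and $Ey'\ne0$ in $\OO_L$. So $c\ne0$ in $\OO_L$, and $\gamma$ generates $\mathrm{Gal}(L/K)$. The break of $L/K$ is at most $\lfloor e^*\rfloor=e$, so $c$ has Weierstrass degree $1$. After a translation, we may assume $c\in uR^\times$. The fixed points of $G=\gamma(u)$ are then $0$ and the roots of $E$, and $\lambda=G'(0)$ satisfies $v(\lambda-1)=1$.

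Suppose that $f\equiv u^p\bmod p$ commutes with $G$. Its unique fixed point in $p\mathbb Z_p$ is fixed by $G$, so $f(0)=0$. There are fewer than $p$ nonzero roots of $f$, and $G$ permutes them. The orbits have $p$-power order, since $\gamma^{p^n}\to1$. So these roots are fixed, and $f$ is $u^jE^l$ times a unit, with $j+el=p$. Comparing the lowest terms of $f\circ G$ and $G\circ f$ gives $\lambda^j=\lambda$. Hence $j=1$ and $e\mid p-1$, a contradiction.
\end{proof}

\begin{thebibliography}{GMW23}
\addcontentsline{toc}{section}{References}

\bibitem[Abh24]{Abh24} Abhinandan, \emph{Prismatic $F$-crystals and Wach modules}, preprint, 2024.

\bibitem[AHLB22]{AHLB22} J. Ansch\"utz, B. Heuer, A.-C. Le Bras, \emph{$v$-vector bundles on $p$-adic fields and Sen theory via the Hodge--Tate stack}, preprint, 2022.

\bibitem[Ber14]{Ber14} L. Berger, \emph{Lifting the field of norms}, J. \'Ec. polytech. Math. 1 (2014).

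\bibitem[BL22a]{BL22a} B. Bhatt, J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BL22b]{BL22b} B. Bhatt, J. Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BS22]{BS22} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).

\bibitem[BS23]{BS23} B. Bhatt, P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023).

\bibitem[CD15]{CD15} B. Cais, C. Davis, \emph{Canonical Cohen rings for norm fields}, Int. Math. Res. Not. (2015).

\bibitem[Dri20]{Dri20} V. Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem[DZ26]{DZ26} H. Du, L. Zhao, \emph{A prismatic Herr complex for Bloch--Kato Selmer groups}, arXiv:2611.37653.

\bibitem[FP04]{FP04} J. Fresnel, M. van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

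\bibitem[FV02]{FV02} I. Fesenko, S. Vostokov, \emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[GLQ23]{GLQ23} M. Gros, B. Le Stum, A. Quir\'os, \emph{Absolute calculus and prismatic crystals on cyclotomic rings}, arXiv:2310.13790.

\bibitem[GMW22]{GMW22} H. Gao, Y. Min, Y. Wang, \emph{Prismatic crystals over the de Rham period sheaf}, arXiv:2206.10276.

\bibitem[GMW23]{GMW23} H. Gao, Y. Min, Y. Wang, \emph{Hodge--Tate prismatic crystals and Sen theory}, arXiv:2311.07024.

\bibitem[Liu24]{Liu24} Z. Liu, \emph{On the prismatization of $\OO_K$ beyond the Hodge--Tate locus}, arXiv:2409.02051.

\bibitem[Liu25]{Liu25} Z. Liu, \emph{A stacky approach to prismatic crystals via $q$-prism charts}, arXiv:2504.07005.

\bibitem[Mar71]{Mar71} M. Marshall, \emph{Ramification groups of abelian local field extensions}, Canad. J. Math. 23 (1971).

\bibitem[OBC26]{BC26} \emph{On Berger's conjecture}, arXiv:2612.51034.

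\bibitem[Poy24]{Poy24} L. Poyeton, \emph{Locally analytic vectors and $\mathbf Z_p$-extensions}, arXiv:2412.03272.

\bibitem[Sen69]{Sen69} S. Sen, \emph{On automorphisms of local fields}, Ann. of Math. 90 (1969).

\bibitem[Ser79]{Ser79} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Win83]{Win83} J.-P. Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ec. Norm. Sup. 16 (1983).

\bibitem[Wym69]{Wym69} B. Wyman, \emph{Wildly ramified gamma extensions}, Amer. J. Math. 91 (1969).

\end{thebibliography}

\end{document}
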